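\documentclass{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\origin}{\mathbf{o}}
\newcommand{\cell}{\mathscr{C}}
\newcommand{\flower}{\mathscr{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\hs}{h}

\title{The maximal degree in the $\beta$- and $\beta'$-Delaunay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

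\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic distribution of the maximal degree in a growing window for the Poisson-Delaunay, $\beta$-Delaunay and $\beta'$-Delaunay graphs in $\R^d$, for all $d\ge2$ and all admissible $\beta$. In the first two models, vertices of high degree do not cluster and their number is asymptotically Poisson. Hence the maximal degree concentrates on two consecutive values in every dimension, as conjectured by Bonnet and Chenavier and by Bonnet and Gordon. The best earlier bound was $1+\lceil d/2\rceil$ values. Two is optimal, and $1+\lceil d/2\rceil$ turns out to be the exact number of consecutive values needed for an almost sure statement. For the $\beta'$-model we disprove the conjectured exponential decay of the typical degree: its tail is a power law of index $(2\beta-2)/(d-1)$, and the rescaled maximal degree has a Fr\'echet limit.
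\end{abstract}

\noindent\textbf{MSC Classes:} Primary: 60D05, 60F05, 60G70; Secondary: 52A27, 60G55.

\section{Introduction}

The largest degree of a large random graph is often almost deterministic: with probability tending to one, it is one of two consecutive integers. Anderson \cite{And} found this behavior for maxima of independent integer-valued variables with light tails. In suitable regimes it also holds for the Erd\H{o}s-R\'enyi graph \cite{Bol} and the Gilbert graph \cite{Pen}. Scale-free graphs behave differently, as their maximal degree grows polynomially and has a Fr\'echet limit \cite{BS}.

For the Poisson-Delaunay graph, let $M_\rho$ be the largest degree of a vertex in the cube $W_\rho=[0,\rho^{1/d}]^d$. Bonnet and Chenavier \cite{BC} proved that $M_\rho$ concentrates on two values if $d=2$ and on $1+\lfloor (d+3)/2\rfloor$ values in general, and predicted that two values always suffice.

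The $\beta$- and $\beta'$-Delaunay triangulations of Gusakova, Kabluchko and Th\"ale \cite{GKT} are weighted versions of this model. Their degrees were studied by Bonnet and Gordon \cite{BG}. For the $\beta$-model and the classical one they obtained concentration on $1+\lceil d/2\rceil$ values, which to our knowledge is the best result so far, and they stated concentration on two values as a conjecture. For the $\beta'$-model they bounded the degree distribution from below by an exponential. They conjectured that the decay is indeed exponential and that $M_\rho$ has fluctuations of order one. We decide all four conjectures of \cite[Section 8]{BG}.

Our results are phrased in terms of $G(k)$, the mean number of vertices of degree at least $k$ per unit volume. The classical model is included as the case $\beta=-1$ of the $\beta$-model, and $d\ge2$ is arbitrary.
\begin{itemize}
\item \textbf{Poisson approximation for $\beta$-Delaunay} (Theorem \ref{thm:poisson}). For every $a<1$ and all large $k$,
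\[
\sup_{\rho>0}\big|\P(M_\rho<k)-e^{-\rho G(k)}\big|\le e^{-k^a}.
\]
The same bound holds for windows of any shape. The limit law appears to be new even in the plane.
\item \textbf{Optimal concentration for $\beta$-Delaunay} (Theorem \ref{thm:conc}). In probability, $M_\rho$ concentrates on two consecutive values, and along suitable sequences on one. Almost surely, it eventually stays among $1+\lceil d/2\rceil$ consecutive deterministic values. Neither $2$ nor $1+\lceil d/2\rceil$ can be lowered.
\item \textbf{A power law for $\beta'$-Delaunay} (Theorem \ref{thm:prime}). Here $G(k)\sim Ak^{-\theta}$ with $\theta=(2\beta-2)/(d-1)$, and $(A\rho)^{-1/\theta}M_\rho$ converges to the Fr\'echet law of index $\theta$.
\end{itemize}

As pointed out in \cite[Section 8]{BG}, the obstacle in the $\beta$-model is that vertices of high degree might come in clusters. In \cite{BC} clusters of five were excluded by planarity, but for $d\ge3$ a Delaunay graph can be complete. We replace planarity by two geometric facts. First, a cell with many facets is very unlikely to be flat, because thin convex bodies have small metric entropy. Second, a cell which is not flat forces a large empty region outside the Voronoi flower of any other cell of moderate size. The process outside a flower is still Poisson, so such a region is very unlikely.

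Sections \ref{sec:prelim} and \ref{sec:models} fix the notation and the models, and state the results that we quote. Flat cells are treated in Section \ref{sec:flat}, and clusters in Section \ref{sec:poisson}. Section \ref{sec:conc} contains the concentration theorem. Section \ref{sec:prime} deals with the $\beta'$-model and is independent of Sections \ref{sec:flat}--\ref{sec:conc}. Section \ref{sec:open} records what remains open.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Basics}

We write $\origin$ for the origin of $\R^d$, $B(v,r)$ for a closed ball, and $\omega_d$ for the surface area of $\Sph$. The support function of a nonempty compact set $K$ is $\hs(K,u)=\max_{w\in K}\langle w,u\rangle$. A \textbf{window} is a bounded Borel set $W\subset\R^d$, and $|W|$ is its volume. An \textbf{$\eps$-net} of a set is a subset that comes within distance $\eps$ of each of its points. A ball of radius $r$ has an $\eps$-net with at most $(1+2r/\eps)^d$ points.

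The letters $c,C$ denote positive finite constants which may change from line to line. They may depend on the model and on exponents that have been fixed, but never on $k$ or on the window.

\subsection{Poisson variables}

We use the Mecke equation and its multivariate form \cite[Theorems 4.1 and 4.4]{LP}. With $\dTV(X,Y)=\sup_S|\P(X\in S)-\P(Y\in S)|$, we have the standard bounds
\begin{equation}\label{e:poi}
\P(\Poi(s)\ge k)\le (es/k)^k,\qquad \dTV(\Poi(s),\Poi(t))\le|s-t|.
\end{equation}

\begin{prop}[{\cite[Theorem 1]{AGG}}]\label{prop:AGG}
Let $(I_i)$ be Bernoulli variables indexed by the vertices of a finite graph with adjacency relation $\sim$. Assume that each $I_i$ is independent of the family $\{I_j: j\ne i,\ j\not\sim i\}$. Then $S=\sum_i I_i$ satisfies
\[
\dTV(S,\Poi(\E S))\le\sum_i(\E I_i)^2+\sum_i\sum_{j\sim i}\big(\E I_i\,\E I_j+\E[I_iI_j]\big).
\]
\end{prop}

\section{The models}\label{sec:models}

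\subsection{Deterministic constructions}

A point $x=(v_x,h_x)\in\R^d\times\R$ has a position $v_x$, a height $h_x$, and a \textbf{power function}
\[
p_x(w)=\norm{w-v_x}^2+h_x,\qquad w\in\R^d.
\]
Let $X\subset\R^d\times\R$. The \textbf{cell} and the \textbf{flower} of $x$ are
\begin{align*}
\cell_X(x)&=\{w\in\R^d: p_x(w)\le p_y(w)\text{ for all }y\in X\},\\
\flower_X(x)&=\{z\in\R^d\times\R: p_z(w)\le p_x(w)\text{ for some }w\in\cell_X(x)\}.
\end{align*}
A point $y\in X\setminus\{x\}$ is a \textbf{neighbor} of $x$ if the \textbf{face} $F_X(x,y)=\cell_X(x)\cap\{p_x=p_y\}$ is nonempty. The number of neighbors is $\deg_X(x)$. None of these objects depends on whether $x$ itself belongs to $X$. The following is immediate from the definitions.

\begin{rem}\label{rem:flower}
Adding to $X$ points that lie outside $\flower_X(x)$ changes neither the cell nor the neighbors of $x$.
\end{rem}

If $v_y=v_x+ru$ with $r>0$ and $u\in\Sph$, then
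\begin{equation}\label{e:bisector}
p_y(w)-p_x(w)=2r\big(t-\langle w-v_x,u\rangle\big),\qquad\text{where }t=\frac{h_y-h_x+r^2}{2r}.
\end{equation}
If $v_y=v_x$, the difference is constant. In particular cells are closed and convex.

\subsection{Random tessellations}

Let $\eta$ be a Poisson process on $\R^d\times\R$ with intensity measure $\mu(\mathrm dv,\mathrm dh)=\gamma\dd v\,\nu(\mathrm dh)$, where $\gamma>0$.
\begin{itemize}
\item In the \textbf{$\beta$-model}, $\nu(\mathrm dh)=h^\beta\ind\{h>0\}\dd h$ if $\beta>-1$. If $\beta=-1$, then $\nu$ is the unit mass at $0$, which gives the classical Poisson-Delaunay graph.
\item In the \textbf{$\beta'$-model}, $\nu(\mathrm dh)=(-h)^{-\beta}\ind\{h<0\}\dd h$ with $\beta>d/2+1$.
\end{itemize}
The normalizing constants of \cite{GKT,BG} are absorbed in $\gamma$.

Almost surely the nonempty cells are polytopes forming a normal face-to-face tessellation, whose dual is the Delaunay triangulation of the model; see \cite{GKT} and \cite[Lemmas 3.1 and 3.4]{BG}. A nonempty face $F_\eta(x,y)$ contains a vertex of the tessellation, and by general position $v_x$ and $v_y$ are vertices of the dual simplex. So $\deg_\eta(x)$ is the degree of $v_x$ in the Delaunay graph if the cell of $x$ is nonempty, and it is $0$ otherwise.

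For a window $W$ and $k\ge1$ put
\[
N^W[k]=\#\{x\in\eta: v_x\in W,\ \deg_\eta(x)\ge k\},\qquad M^W=\max\{\deg_\eta(x): x\in\eta,\ v_x\in W\},
\]
with $\max\varnothing=0$, and let $M_\rho=M^{W_\rho}$. The \textbf{intensity} of a translation invariant class of points is the mean number of them with position in $[0,1]^d$. Thus $G(k)$ is the intensity of points of degree at least $k$, and
\begin{equation}\label{e:first}
\P(M^W\ge k)\le\E N^W[k]=|W|\,G(k).
\end{equation}
Throughout the paper we abbreviate
\[
b=\frac{2}{d-1}.
\]

\begin{prop}[{\cite[Theorems 5.6 and 6.1]{BG} for $\beta>-1$, \cite[Proposition 6]{BC} for $\beta=-1$}]\label{prop:known}
In the $\beta$-model, $G$ is finite, and for all large $k$,
\begin{equation}\label{e:known}
G(k)\ge(ck^{-b})^k\qquad\text{and}\qquad G(k+1)\le Ck^{-b}G(k).
\end{equation}
\end{prop}

The references give these bounds for the probability that the typical degree equals $k$, and \eqref{e:known} follows by summation. Iterating the second bound and comparing with the first, we get
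\begin{equation}\label{e:logG}
\log G(k)=-bk\log k+O(k).
\end{equation}

\section{Flat cells: \texorpdfstring{$\beta$}{beta}-Voronoi}\label{sec:flat}

In Sections \ref{sec:flat}--\ref{sec:conc} we consider the $\beta$-model with $\beta\ge-1$, so all heights are nonnegative. Under the scaling $\phi_s(v,h)=(sv,s^2h)$, which preserves degrees, $\mu$ is homogeneous of degree $\alpha=2\beta+d+2\ge d$.

Fix $\delta\in(0,\frac1{3\alpha})$ and note that $\delta<b$. For a large integer $k$ set
\[
\lambda=k\log^2k,\qquad R_k=\lambda^{1/\alpha},\qquad \tau=k^{-\delta},\qquad \eta_k=\phi_{1/R_k}(\eta).
\]
Then $\eta_k$ is a Poisson process with intensity measure $\lambda\mu$. Its points of degree at least $k$ have intensity
\begin{equation}\label{e:g}
g=R_k^d\,G(k)=k^{-(b+o(1))k}.
\end{equation}
With respect to a set $X\subset\R^d\times[0,\infty)$, we call a point $x$
\begin{itemize}
\item \textbf{small} if $\varnothing\ne\cell_X(x)\subset\{p_x\le1\}$;
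\item \textbf{flat} if there is a hyperplane $H$ such that, for every neighbor $y$ with $\norm{v_y-v_x}\ge\tau$, all points of $F_X(x,y)$ are within distance $\tau$ of $H$;
\item \textbf{good} if it has degree at least $k$, is small and is not flat;
\item \textbf{bad} if it has degree at least $k$ and is not good.
\end{itemize}
The aim of this section is to show that nearly all points of high degree are good.

\begin{prop}[Bad points are rare]\label{prop:bad}
For all large $k$, the bad points of $\eta_k$ have intensity at most $k^{-ck}g$.
\end{prop}

In the same spirit, Bonnet, Calka and Reitzner \cite{BCR} used polytopal approximation to show that cells with many facets in a hyperplane tessellation are not too elongated. We also have to exclude cells that are thin in a single direction, and cells that are close to cones with apex $v_x$.

\subsection{Small cells}

\begin{lemma}\label{lem:small}
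\leavevmode
\begin{enumerate}
\item If $x$ is small, then $h_x\le1$ and $\cell_X(x)\subset B(v_x,1)$, and each neighbor $y$ has $h_y\le1$ and $0<\norm{v_y-v_x}\le2$.
\item Whether $x$ is good depends only on the points of $X$ with position in $B(v_x,4)$.
\item The points of $\eta_k$ that have a nonempty cell and are not small have intensity at most $Ce^{-c\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because $p_x\le1$ on the cell and $p_y=p_x$ on $F_X(x,y)$.

If $\norm{v_y-v_x}>4$, then $p_y>4\ge p_x$ on $D=\{p_x\le4\}\subset B(v_x,2)$. Deleting all such $y$ therefore does not change the intersection of $D$ with the cell or with any face. Since the cell is convex, $x$ is small if and only if $\varnothing\ne\cell_X(x)\cap D\subset\{p_x\le1\}$. This gives item 2.

For item 3, suppose that the cell of $x$ contains a point $w$ with $s^2<p_x(w)\le4s^2$, where $s=2^j$ and $j\ge0$. Then $h_x\le4s^2$ and $w\in B(v_x,2s)$. Fix an $(s/4)$-net of this ball with at most $C$ points, and let $w'$ be a point of the net closest to $w$. Each $z\in B(w',s/4)\times[0,s^2/2]$ satisfies $p_z(w)\le\frac34s^2<p_x(w)$. So this cylinder, whose $\mu$-measure is $cs^\alpha$, contains no point of $\eta_k$. As $\nu([0,4s^2])\le Cs^\alpha$, the Mecke equation bounds the intensity by
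\[
\sum_{j\ge0}C\lambda2^{j\alpha}\exp(-c\lambda2^{j\alpha})\le Ce^{-c\lambda}.\qedhere
\]
\end{proof}

\subsection{Shells}

Fix $x=(\origin,h)$ with $h\in[0,1]$, where $h=0$ if $\beta=-1$. If the cell of $x$ is known approximately, then its neighbors are confined to a thin shell. For a nonempty finite set $Q\subset\R^d$, $s\in(0,2]$ and $\eps>0$, define
\[
S(Q,s,\eps)=\Big\{(ru,h'): u\in\Sph,\ 0<r\le s,\ 0\le h'\le1,\ \Big|\frac{h'-h+r^2}{2r}-\hs(Q,u)\Big|\le\eps\Big\}.
\]
We estimate its measure with the change of variables from \cite[Lemma 4.7]{BG}.

\begin{lemma}\label{lem:shell}
We have $\mu(S(Q,s,\eps))\le Cs\eps$, where $C$ depends only on the model.
\end{lemma}

\begin{proof}
If $\beta=-1$, then $h=h'=0$. For each $u$, the radius $r$ lies in an interval of length at most $4\eps$, and the polar Jacobian is $r^{d-1}\le Cs$.

If $\beta>-1$, we substitute $h'=q(r,t)=h+2rt-r^2$ and obtain
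\[
\mu(S(Q,s,\eps))=2\gamma\int_{\Sph}\int_{\hs(Q,u)-\eps}^{\hs(Q,u)+\eps}\int_0^s\ind\{0<q\le1\}\,q^\beta r^d\dd r\dd t\dd u.
\]
For $\beta\ge0$ the inner integral is at most $s^{d+1}$. For $\beta<0$ we factor $q=(r_+-r)(r-r_-)$, where $r_-\le0\le r_+$ because $h\ge0$. The integrand is then at most $\ind\{r<r_+\}(r_+-r)^\beta s^{d+\beta}$, so the inner integral is at most $s^{d+2\beta+1}/(\beta+1)$. In both cases the exponent of $s$ is at least $1$.
\end{proof}

\subsection{Entropy of thin bodies}

By \cite{Dud,BI}, a convex body in the unit ball is within distance $\eps$ of a polytope with $O(\eps^{-(d-1)/2})$ facets or vertices. Better bounds for elongated and for thin bodies are given in \cite{Bon,AM}. The version we need follows from an anisotropic form of the classical argument, in which one discretizes the sum of a boundary point and its normal.

\begin{lemma}\label{lem:thin}
Let $0<\zeta\le1$ and $0<\eps\le\sqrt\zeta$. There is a family $\cQ(\zeta,\eps)$ of nonempty finite subsets of $\R^d$ with
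\[
\log\#\cQ(\zeta,\eps)\le C\zeta^{1/4}\eps^{-(d-1)/2}\log(2/\eps)
\]
and the following property. If a nonempty compact set $K\subset B(\origin,1)$ lies within distance $\zeta$ of some hyperplane, then some $Q\in\cQ(\zeta,\eps)$ satisfies $|\hs(K,u)-\hs(Q,u)|\le\eps$ for all $u\in\Sph$.
\end{lemma}

\begin{proof}
Given $K$, choose orthonormal coordinates whose last axis is normal to the hyperplane. On $K$, the $i$-th coordinate lies in an interval of length $2l_i$, where $l_i=1$ for $i<d$ and $l_d=\zeta$. Every unit vector has a positive multiple $\xi$ in one of the $2d$ boxes
\begin{align*}
E_d^\pm&=\{\xi:\ \xi_d=\pm1,\ |\xi_i|\le\sqrt\zeta\text{ for }i<d\},\\
E_j^\pm&=\{\xi:\ \xi_j=\pm1,\ |\xi_i|\le1\text{ for }i<d,\ |\xi_d|\le1/\sqrt\zeta\},\qquad j<d,
\end{align*}
and there $\norm\xi\ge1$. For each $\xi$ choose $w(\xi)\in K$ with $\langle w(\xi),\xi\rangle=\hs(K,\xi)$.

Fix one of the boxes, and let $j\le d$ be the index of its constant coordinate. For $i\ne j$ let $[-m_i,m_i]$ be the range of $\xi_i$. Each product $l_im_i$ equals $1$ or $\sqrt\zeta$, and at least one equals $\sqrt\zeta$. Put
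\[
\psi_i(\xi)=\sqrt{m_i/l_i}\;w_i(\xi)+\sqrt{l_i/m_i}\;\xi_i,\qquad i\ne j.
\]
Let $\xi,\xi'$ be in the box. Using $\langle w(\xi)-w(\xi'),\xi'\rangle\le0$, then $\xi_j=\xi'_j$ and $st\le(s+t)^2/4$, we find
\begin{equation}\label{e:minty}
0\le\hs(K,\xi)-\langle w(\xi'),\xi\rangle\le\langle w(\xi)-w(\xi'),\xi-\xi'\rangle\le\frac14\sum_{i\ne j}\big(\psi_i(\xi)-\psi_i(\xi')\big)^2.
\end{equation}
The function $\psi_i$ takes values in an interval of length $4\sqrt{l_im_i}$. As $\eps\le l_im_i$, this interval can be cut into at most $C\sqrt{l_im_i/\eps}$ pieces of length at most $\sqrt{\eps/d}$. This divides the box into at most $C\zeta^{1/4}\eps^{-(d-1)/2}$ classes, within each of which the right side of \eqref{e:minty} is at most $\eps/4$.

Take one point $w(\xi')$ for each nonempty class of each box. We obtain at most $n=C\zeta^{1/4}\eps^{-(d-1)/2}$ points of $K$ whose support function is within $\eps/4$ of $\hs(K,\cdot)$ on $\Sph$. Move each of them to a closest point of an $(\eps/2)$-net of $B(\origin,1)$, chosen independently of $K$ and with at most $(5/\eps)^d$ points. So we may let $\cQ(\zeta,\eps)$ consist of the nonempty subsets of this net with at most $n$ elements. There are at most $(5/\eps)^{dn}$ of them.
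\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
Set $\eps_1=k^{-b}\tau^{-1/2}$ and $\eps_2=k^{-b}\tau^{b/8}$. Since $\delta<b\le2$, we have $\eps_1\le1$, $\eps_2\le\sqrt\tau$ and $\tau\eps_1\le\eps_2$. Moreover
\[
\eps_1^{-(d-1)/2}=k\tau^{(d-1)/4}\qquad\text{and}\qquad\tau^{1/4}\eps_2^{-(d-1)/2}=k\tau^{1/8}.
\]
By Lemma \ref{lem:thin}, the families $\cQ_1=\cQ(1,\eps_1)$ and $\cQ_2=\cQ(\tau,\eps_2)$ therefore have $e^{o(k)}$ members.

Suppose that $x=(\origin,h)$ is small and flat, with cell $K$ and hyperplane $H$. Let $K'$ be the set of points of $K$ within distance $\tau$ of $H$. Choose $Q_1\in\cQ_1$ approximating $K$, and $Q_2\in\cQ_2$ approximating $K'$ (any $Q_2$ if $K'$ is empty). For a neighbor $y=(ru,h')$, the number $t$ in \eqref{e:bisector} equals $\hs(K,u)$. If $r\ge\tau$, then the face of $y$ lies in $K'$, so also $t=\hs(K',u)$. By Lemma \ref{lem:small}(1), all neighbors of $x$ thus lie in
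\[
S(Q_1,\tau,\eps_1)\cup S(Q_2,2,\eps_2).
\]
By Lemma \ref{lem:shell} this set has $\mu$-measure at most $C\eps_2$. A union bound over $(Q_1,Q_2)$ and \eqref{e:poi} give, uniformly in $h$,
\[
\P(x\text{ is small, flat and of degree at least $k$ in }\eta_k)\le e^{o(k)}\Big(\frac{C\lambda\eps_2}{k}\Big)^k=k^{-(b+b\delta/8-o(1))k}.
\]
By the Mecke equation and Lemma \ref{lem:small}(3), the intensity of bad points is at most
\[
C\lambda\,k^{-(b+b\delta/8-o(1))k}+Ce^{-ck\log^2k}.
\]
Comparing with \eqref{e:g} finishes the proof.
\end{proof}

\section{Poisson approximation for \texorpdfstring{$\beta$}{beta}-Delaunay}\label{sec:poisson}

\begin{theorem}[Poisson approximation]\label{thm:poisson}
Let $d\ge2$, $\beta\ge-1$ and $a\in(0,1)$. There is $k_0$ such that for all $k\ge k_0$ and all windows $W$,
\begin{enumerate}
\item $\dTV\big(N^W[k],\Poi(|W|G(k))\big)\le|W|G(k)\,e^{-k^a}$;
\item $\big|\P(M^W<k)-e^{-|W|G(k)}\big|\le e^{-k^a}$.
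\end{enumerate}
\end{theorem}

Both terms in item 2 increase with $k$. It follows that their difference tends to $0$ as $|W|\to\infty$, uniformly over all $k\ge1$.

The main step of the proof is deterministic. We keep the notation of Section \ref{sec:flat} and put $\sigma=\tau^3/64$.

\begin{lemma}[An empty cylinder outside the flower]\label{lem:cyl}
Let $x,y$ be distinct small points of $X\subset\R^d\times[0,\infty)$, and assume that $y$ is not flat. Then there is $v_*\in B(v_y,2)$ such that the cylinder $B(v_*,\sigma)\times[0,\sigma^2]$ is disjoint from both $X$ and $\flower_X(x)$.
\end{lemma}

\begin{proof}
Both cells are nonempty, so $v_x\ne v_y$, and $H=\{p_x=p_y\}$ is a hyperplane separating them. Since $y$ is not flat, it has a neighbor $z$ with $\norm{v_z-v_y}\ge\tau$ such that some $w_0\in F_X(y,z)$ is at distance more than $\tau$ from $H$. Hence one of the unit normals $u$ of $H$ satisfies $\langle w-w_0,u\rangle\ge\tau$ for all $w\in\cell_X(x)$.

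For $s>0$ consider the function
\[
q_s(w)=\tfrac12\big(p_y(w)+p_z(w)\big)+s\big(2\langle w-w_0,u\rangle-\tau\big).
\]
We have $p_y,p_z\ge p_x$ on $\cell_X(x)$, and $p_z(w_0)=p_y(w_0)$. Therefore
\begin{equation}\label{e:qs}
q_s\ge p_x+s\tau\ \text{ on }\cell_X(x),\qquad q_s(w_0)=p_y(w_0)-s\tau.
\end{equation}
We now choose $s$ so that $q_s$ is the power function of a point of height zero. Write $\frac12(p_y+p_z)(w)=\norm{w-\bar v}^2+\bar h$, where
\[
\bar v=\frac{v_y+v_z}2,\qquad\bar h=\frac{h_y+h_z}2+\frac{\norm{v_y-v_z}^2}4\ge\frac{\tau^2}4.
\]
Since $p_y(w_0)\le1$, evaluation at $w_0$ shows that $\norm{w_0-\bar v}\le1$. Completing the square,
\[
q_s(w)=\norm{w-\bar v+su}^2+\Big[\bar h-s^2+s\big(2\langle\bar v-w_0,u\rangle-\tau\big)\Big].
\]
The bracket is positive at $s=0$ and tends to $-\infty$, so it vanishes at some $s>0$. For this $s$ we have $\tau^2/4\le\bar h\le s^2+3s$. Thus $s\ge\tau^2/16$, that is, $s\tau\ge4\sigma$. With $v_*=\bar v-su$, \eqref{e:qs} becomes
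\begin{equation}\label{e:vstar}
\norm{w-v_*}^2\ge p_x(w)+4\sigma\ \text{ for }w\in\cell_X(x),\qquad\norm{w_0-v_*}^2\le p_y(w_0)-4\sigma.
\end{equation}
In particular $\norm{w_0-v_*}\le1$, so $v_*\in B(v_y,2)$.

Let $x'=(v,h)$ be in the cylinder. By the second inequality in \eqref{e:vstar},
\[
p_{x'}(w_0)\le\norm{w_0-v_*}^2+2\sigma+2\sigma^2<p_y(w_0).
\]
As $w_0\in\cell_X(y)$, this shows $x'\notin X$. If $x'$ were in $\flower_X(x)$, some $w\in\cell_X(x)$ would satisfy $\norm{w-v}^2\le p_x(w)\le1$. Then $\norm{w-v_*}^2\le p_x(w)+2\sigma+\sigma^2$, contradicting the first inequality in \eqref{e:vstar}.
\end{proof}

Let $L=8+2\sqrt d$. A good point $x$ is \textbf{crowded} if there is another good point $y$ with $\norm{v_y-v_x}\le L$.

\begin{lemma}[No clusters]\label{lem:crowded}
For all large $k$, the crowded points of $\eta_k$ have intensity at most $g\exp(-k^{1-3\alpha\delta})$.
\end{lemma}

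\begin{proof}
Fix $x$. Consider the cylinders $Z=B(v,\sigma/2)\times[0,\sigma^2]$, where $v$ runs through a fixed $(\sigma/2)$-net of $B(v_x,L+2)$ with at most $C\sigma^{-d}$ points. Each has $\mu(Z)=c\sigma^\alpha$. This includes the case $\beta=-1$, because the cylinders start at height zero. Define the events
\[
E_Z=\big\{\deg_{\eta_k\setminus Z}(x)\ge k\ \text{ and }\ \flower_{\eta_k\setminus Z}(x)\cap Z=\varnothing\big\}.
\]
If $x$ is crowded in $\eta_k\cup\{x\}$, then by Lemma \ref{lem:cyl} some $Z$ is disjoint from $\eta_k$ and from $\flower_{\eta_k}(x)$. For this $Z$, both $E_Z$ and $\{\eta_k\cap Z=\varnothing\}$ occur.

For each fixed $Z$ these two events are independent. Moreover $E_Z\subset\{\deg_{\eta_k}(x)\ge k\}$ by Remark \ref{rem:flower}. Hence
\[
\P(x\text{ is crowded in }\eta_k\cup\{x\})\le C\sigma^{-d}e^{-c\lambda\sigma^\alpha}\,\P(\deg_{\eta_k}(x)\ge k).
\]
We integrate over $x$ with the Mecke equation. Since $\lambda\sigma^\alpha=ck^{1-3\alpha\delta}\log^2k$ and $\sigma^{-d}$ is polynomial in $k$, the claim follows.
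\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Choose $\delta$ so small that $1-3\alpha\delta>a$. Put $W'=R_k^{-1}W$ and $\Lambda=|W|G(k)=|W'|g$. Let $N_{\rm bad}$ and $N_{\rm cr}$ count the bad and the crowded points of $\eta_k$ with position in $W'$.

For each half-open unit lattice cube $T_i$ that meets $W'$, let $I_i$ indicate that $\eta_k$ has a good point with position in $T_i\cap W'$. Write $i\sim j$ if $i\ne j$ and the two cubes are at distance at most $8$. This graph has bounded degrees, and it satisfies the hypothesis of Proposition \ref{prop:AGG} by Lemma \ref{lem:small}(2).

Let $S=\sum_iI_i$. We have $\E I_i\le g$ and $\E S\le\Lambda$. If $I_iI_j=1$ for some $j\sim i$, then there is a crowded point with position in $T_i\cap W'$. Therefore
\[
\dTV(S,\Poi(\E S))\le Cg\Lambda+C\,\E N_{\rm cr}.
\]
Two good points with positions in the same cube are crowded, so $0\le N^W[k]-S\le N_{\rm bad}+N_{\rm cr}$. Both $\P(N^W[k]\ne S)$ and $|\Lambda-\E S|$ are thus at most $\E N_{\rm bad}+\E N_{\rm cr}$. By \eqref{e:poi}, Proposition \ref{prop:bad} and Lemma \ref{lem:crowded},
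\[
\dTV(N^W[k],\Poi(\Lambda))\le C\Lambda\big(g+k^{-ck}+\exp(-k^{1-3\alpha\delta})\big).
\]
In view of \eqref{e:g}, this proves item 1.

For item 2, apply item 1 with an exponent $a'\in(a,1)$. If $\Lambda\le k$, the difference in question is at most $ke^{-k^{a'}}$. If $\Lambda>k$, take a window $V\subset W$ with $|V|G(k)=k$. Since $M^V\le M^W$, both $\P(M^W<k)$ and $e^{-\Lambda}$ lie in $[0,\,e^{-k}+ke^{-k^{a'}}]$. In either case the difference is at most $e^{-k^a}$ for large $k$.
\end{proof}

\section{Concentration for \texorpdfstring{$\beta$}{beta}-Delaunay}\label{sec:conc}

Define
\[
k(\rho)=\max\{k\ge1:\rho\,G(k)\ge2\log k\}.
\]
By \eqref{e:logG}, $k(\rho)\sim\frac{d-1}2\frac{\log\rho}{\log\log\rho}$ as $\rho\to\infty$.

\begin{theorem}[Optimal concentration]\label{thm:conc}
Let $d\ge2$ and $\beta\ge-1$, and put $m=\lceil d/2\rceil$.
\begin{enumerate}
\item For all large $\rho$,
\[
\P\big(M_\rho\in\{k(\rho),k(\rho)+1\}\big)\ge1-C\,k(\rho)^{-\frac2{d-1}}\log k(\rho).
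\]
In particular this probability tends to $1$.
\item Let $k\to\infty$. Along $\rho=(G(k)G(k+1))^{-1/2}$ we have $\P(M_\rho=k)\to1$. Along $\rho=s/G(k+1)$, with $s>0$ fixed, we have $\P(M_\rho=k)\to e^{-s}$ and $\P(M_\rho=k+1)\to1-e^{-s}$.
\item Almost surely, $M_\rho\in\{k(\rho),\ldots,k(\rho)+m\}$ for all large $\rho$.
\item For any deterministic integer-valued function $j$, almost surely there are arbitrarily large $\rho$ with $M_\rho\notin\{j(\rho),\ldots,j(\rho)+m-1\}$.
\end{enumerate}
\end{theorem}

\begin{rem}[Comparison with \cite{BC,BG}]
Item 1 proves \cite[Conjecture 8.1]{BG} and, for $\beta=-1$, the prediction made after \cite[Theorem 3]{BC}. Theorem 7.1 of \cite{BG} gives $m+1$ values for general $\rho$ and $m$ values along a sequence. Items 1 and 2 replace these numbers by $2$ and $1$, and show that a single value cannot serve for general $\rho$. By items 3 and 4, the number $m+1$ is the correct one for almost sure concentration. Once Theorem \ref{thm:poisson} is known, items 1 and 2 follow as in Anderson's work \cite{And} on independent variables.
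\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
\emph{Items 1 and 3.} The sequence $\rho_k=2\log k/G(k)$ increases to infinity. For $\rho\in[\rho_k,\rho_{k+1})$ we have $k(\rho)=k$ and $M_{\rho_k}\le M_\rho\le M_{\rho_{k+1}}$. For large $k$, Theorem \ref{thm:poisson} gives
\[
\P(M_{\rho_k}<k)\le k^{-2}+e^{-\sqrt k}.
\]
For $1\le i\le m$, \eqref{e:first} and \eqref{e:known} give
\[
\P(M_{\rho_{k+1}}>k+i)\le2\log(k+1)\,\frac{G(k+1+i)}{G(k+1)}\le Ck^{-ib}\log k.
\]
Taking $i=1$ proves item 1, as $b\le2$. For $i=m$ we have $mb\ge d/(d-1)>1$. Both bounds are then summable, and item 3 follows from the Borel--Cantelli lemma.

\emph{Item 2.} By \eqref{e:known}, $G(k+1)/G(k)\to0$. Along the first sequence, $\rho G(k)\to\infty$ and $\rho G(k+1)\to0$. Along the second, $\rho G(k)\to\infty$, $\rho G(k+1)=s$ and $\rho G(k+2)\to0$. Now apply Theorem \ref{thm:poisson}(2).

\emph{Item 4.} Let $\widetilde N^U[l]$ count the points of $\eta$ with position in $U$ whose image in $\eta_l$ is good, where the definitions of Section \ref{sec:flat} are used with $l$ in place of $k$. This variable depends only on the points with position within distance $4R_l$ of $U$. By Proposition \ref{prop:bad},
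\begin{equation}\label{e:tilde}
\E\big|N^U[l]-\widetilde N^U[l]\big|\le l^{-cl}\,|U|\,G(l).
\end{equation}
Put $t_k=1/G(k)$ and $U_k=W_{t_k}\setminus W_{2t_{k-1}}$. By \eqref{e:known}, $|U_k|=(1-O(k^{-b}))\,t_k$. The distance from $U_k$ to all earlier sets $U_{k'}$ is at least $c\,t_{k-1}^{1/d}$, which exceeds $8R_{k+m}$ for large $k$. Hence the pairs $(\widetilde N^{U_k}[k],\widetilde N^{U_k}[k+m-1])$, for large $k$, are independent. We distinguish two cases.

Suppose first that $j(t_k)\ge k$ for infinitely many $k$. Among these $k$ choose an infinite sequence along which $\sum k^{-b}<\infty$. By \eqref{e:first} and \eqref{e:tilde},
\[
\P\big(N^{W_{t_k}}[k]\ne\widetilde N^{U_k}[k]\big)\le Ck^{-b},
\]
and so $\P(\widetilde N^{U_k}[k]=0)\to e^{-1}$ by Theorem \ref{thm:poisson}. The two Borel--Cantelli lemmas show that almost surely $M_{t_k}<k\le j(t_k)$ infinitely often.

Otherwise $j(t_k)\le k-1$ for all large $k$. It then suffices to show that almost surely $\widetilde N^{U_k}[k+m-1]\ge1$ infinitely often. Put $r_k=G(k+m-1)/G(k)\le1$. By Theorem \ref{thm:poisson}(1) and \eqref{e:tilde},
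\[
\P\big(\widetilde N^{U_k}[k+m-1]\ge1\big)\ge1-e^{-r_k/2}-o(r_k)\ge c\,r_k.
\]
By \eqref{e:logG} and $(m-1)b\le1$,
\[
\prod_{k=n+1}^{2n}r_k=\prod_{i=1}^{m-1}\frac{G(2n+i)}{G(n+i)}=e^{-(m-1)bn\log n+O(n)}\ge(c/n)^n.
\]
The inequality of arithmetic and geometric means gives $\sum_{k=n+1}^{2n}r_k\ge c$ for all large $n$. Thus $\sum_kr_k=\infty$, and the second Borel--Cantelli lemma applies.
\end{proof}

\section{Power law for \texorpdfstring{$\beta'$}{beta'}-Delaunay}\label{sec:prime}

We turn to the $\beta'$-model, so $\beta>d/2+1$. We write a point as $(v,-r^2)$ and call $r>0$ its \textbf{radius}. In these coordinates the intensity measure is $\mathrm dv\,\bar\nu(\mathrm dr)$, where
\[
\bar\nu(\mathrm dr)=2\gamma r^{1-2\beta}\dd r,\qquad\bar\nu([r,\infty))=\frac\gamma{\beta-1}\,r^{2-2\beta}.
\]
Let $x_r=(\origin,-r^2)$ and $D_r=\deg_\eta(x_r)$. Let $J_r$ be the projection of $\cell_\eta(x_r)$ to the first coordinate axis. It is an interval, possibly empty, of length $|J_r|$. Set
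\[
\theta=\frac{2\beta-2}{d-1},\qquad\ell=\omega_d\int_0^\infty\E|J_s|\,\bar\nu(\mathrm ds),\qquad A=\frac{\gamma\,\ell^\theta}{\beta-1}.
\]

\begin{theorem}[Power law and Fr\'echet limit]\label{thm:prime}
Let $d\ge2$ and $\beta>d/2+1$. Then $0<A<\infty$, and in the $\beta'$-model the following hold.
\begin{enumerate}
\item $G(k)\sim Ak^{-\theta}$ as $k\to\infty$.
\item There is a sequence $\eps_k\to0$ such that $\dTV\big(N^W[k],\Poi(|W|Ak^{-\theta})\big)\le\eps_k|W|k^{-\theta}$ for all windows $W$.
\item For every $t>0$, $\P\big(M_\rho\le t(A\rho)^{1/\theta}\big)\to\exp(-t^{-\theta})$ as $\rho\to\infty$.
\end{enumerate}
\end{theorem}

\begin{rem}[Comparison with earlier work]
Item 1 rules out an exponential upper bound on the degree distribution and gives $G(k)/G(k+1)\to1$. This disproves Conjectures 8.2 and 8.3 of \cite{BG}. By item 3, no deterministic centering makes $M_\rho$ tight, so the Gumbel-type behavior of Conjecture 8.4 fails too.

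The reason is that a point of large radius $r$ has about $\ell r^{d-1}$ neighbors. Once this is proved, we compare large degrees with large radii. Such a comparison was used in \cite{BS} for scale-free graphs, and in \cite{SS} for the inradii of Laguerre cells with heavy-tailed weights.
\end{rem}

Let $\pi(s)=\P(\cell_\eta(x_s)\ne\varnothing)$. Item 2 below is \cite[Corollary 3.7]{BG}, whose short proof we recall.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Almost surely, for all $r>0$ and all points $y=(v,-s^2)$, we have $\cell_\eta(y)\subset B(v,s)$, and $\cell_\eta(y)$ meets $\{p_y=p_{x_r}\}$ only if $\big|\norm v-r\big|\le s$.
\item $\pi(s)\le2^d\exp(-cs^{d+2-2\beta})$.
\item For each integer $n\ge1$ there is $C_n$ such that $\P(D_r\ge k)\le C_n\big((1+r)^{d-1}/k\big)^n$ for all $r>0$ and $k\ge2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bar\nu$ is infinite, the positions of the points of $\eta$ are almost surely dense. As all heights are negative, $\inf_{z\in\eta}p_z\le0$ everywhere. So $p_y\le0$ on $\cell_\eta(y)$, which is the first claim. If $p_y(w)=p_{x_r}(w)=-t^2$, then the point $(w,t)\in\R^{d+1}$ is at distance $s$ from $(v,0)$ and at distance $r$ from $(\origin,0)$. The triangle inequality gives the second claim.

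If $w\in\cell_\eta(x_s)$ and $O$ is a closed orthant containing $w$, then $\eta$ has no point in $\{(v,h):v\in O,\ h<-s^2-\norm v^2\}$. Each of these $2^d$ sets has measure $cs^{d+2-2\beta}$, which proves item 2.

For item 3, put $f(s)=s(1+s)^{d-1}$. We have
\begin{equation}\label{e:dom}
\big|\{v:|\norm v-r|\le s\}\big|\le C(1+r)^{d-1}f(s),\qquad\int_0^\infty\pi(s)^{1/n}f(s)\,\bar\nu(\mathrm ds)<\infty.
\end{equation}
The integral converges at $0$ by item 2, and at infinity because $d+1-2\beta<-1$. Suppose that $y_1,\ldots,y_n$, with radii $s_1,\ldots,s_n$, are all neighbors of $x_r$ in $\eta\cup\{y_1,\ldots,y_n\}$. Then each $\cell_\eta(y_i)$ meets $\{p_{y_i}=p_{x_r}\}$. This has probability at most $\min_i\pi(s_i)\le\prod_i\pi(s_i)^{1/n}$, and it restricts the positions as in item 1. The multivariate Mecke equation and \eqref{e:dom} give
\[
\E\big[D_r(D_r-1)\cdots(D_r-n+1)\big]\le C_n(1+r)^{n(d-1)}.
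\]
Markov's inequality concludes the proof.
\end{proof}

\begin{lemma}[Law of large numbers for the degree]\label{lem:LLN}
We have $0<\ell<\infty$, and $r^{1-d}D_r\to\ell$ in $L^1$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The constant $\ell$ is finite by \eqref{e:dom}, since $\E|J_s|\le2s\pi(s)$. If it were zero, the Mecke equation would show that almost surely no cell has interior points, which is absurd.

\emph{The mean.} We have $D_r=\sum_{y\in\eta}\chi_r(y)$, where $\chi_r(y)$ indicates that $\cell_\eta(y)$ meets $\{p_y=p_{x_r}\}$. By the Mecke equation,
\[
r^{1-d}\,\E D_r=\int_0^\infty\varphi_r(s)\,\bar\nu(\mathrm ds),\qquad\text{where }\varphi_r(s)=r^{1-d}\int_{\R^d}\E\chi_r(v,-s^2)\dd v.
\]
For $r\ge1$, Lemma \ref{lem:basic}(1) and \eqref{e:dom} give the integrable bound $\varphi_r(s)\le C\pi(s)f(s)$.

Fix $s$ and let $r>s$. Only positions $v=(r+q)u$ with $u\in\Sph$ and $|q|\le s$ contribute. For $y=(v,-s^2)$,
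\[
\{p_y=p_{x_r}\}=\{w:\langle w-v,u\rangle=t_r(q)\},\qquad t_r(q)=\frac{r^2-s^2-(r+q)^2}{2(r+q)}\xrightarrow[r\to\infty]{}-q.
\]
As the law of $\eta$ is invariant under rigid motions of $\R^d$,
\[
\varphi_r(s)=\omega_d\,\E\int_{-s}^s(1+q/r)^{d-1}\,\ind\{t_r(q)\in J_s\}\dd q.
\]
Since $J_s\subset[-s,s]$ is an interval, the indicator converges to $\ind\{-q\in J_s\}$ for all but at most two values of $q$. Dominated convergence gives $\varphi_r(s)\to\omega_d\E|J_s|$, and then $r^{1-d}\E D_r\to\ell$.

\emph{The fluctuations.} Let $1<n<T$. For $y=(v,-s^2)$, define $\chi_r^T(y)$ like $\chi_r(y)$, with the cell replaced by
\[
B(v,s)\cap\cell_{\eta\cap(B(v,T)\times\R)}(y).
\]
Let $D_r^{n,T}$ be the sum of $\chi_r^T(y)$ over all $y\in\eta$ with $s\in[1/n,n]$ and $|\norm v-r|\le s$.

If $B(v',s')$ misses $B(v,s)$, then the power function of $(v',-s'^2)$ is positive on $B(v,s)$, where $p_y\le0$. So for $s\le n$ we have $\chi_r^T(y)=\chi_r(y)$, unless $\eta$ has a point $(v',-s'^2)$ with $T<\norm{v'-v}\le s'+n$. It follows that, for $r\ge1$,
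\[
r^{1-d}\,\E|D_r-D_r^{n,T}|\le C\int_{s\notin[1/n,n]}\pi(s)f(s)\,\bar\nu(\mathrm ds)+C_n\int_{T-n}^\infty(s'+n)^d\,\bar\nu(\mathrm ds').
\]
The right side does not depend on $r$. It becomes arbitrarily small if we take first $n$ and then $T$ large.

Finally, fix $n$ and $T$, and group the terms of $D_r^{n,T}$ by the unit lattice cube containing $v$. There are $O(r^{d-1})$ groups. Each is bounded by a Poisson variable of mean $\bar\nu([1/n,n])$, and groups whose cubes are more than $2T$ apart are independent. Hence $\operatorname{Var}D_r^{n,T}=O(r^{d-1})=o(r^{2(d-1)})$. Together with the last display this gives $r^{1-d}\E|D_r-\E D_r|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Let $\Delta_k$ be the intensity of the points $x=(v,-r^2)$ of $\eta$ for which exactly one of the inequalities $\deg_\eta(x)\ge k$ and $\ell r^{d-1}\ge k$ holds. By the Mecke equation,
\[
\Delta_k=\int_0^\infty\P\big(\ind\{D_r\ge k\}\ne\ind\{\ell r^{d-1}\ge k\}\big)\,\bar\nu(\mathrm dr).
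\]
We claim that $\Delta_k=o(k^{-\theta})$. Fix an integer $n>2\theta$ and let $k>\max(\ell,2n)$.

For $r\le1$ the integrand is $\P(D_r\ge k)\le\min(\pi(r),Ck^{-n})\le C\pi(r)^{1/2}k^{-n/2}$. By Lemma \ref{lem:basic}(2), this range contributes $O(k^{-n/2})=o(k^{-\theta})$.

For $r>1$ we substitute $r=k^{1/(d-1)}s$, which turns $\bar\nu(\mathrm dr)$ into $k^{-\theta}\bar\nu(\mathrm ds)$. By Lemma \ref{lem:LLN}, the integrand tends to $0$ for every $s$ with $\ell s^{d-1}\ne1$. It is always at most $1$. For $\ell s^{d-1}<1$ it is at most $Cs^{n(d-1)}$, by Lemma \ref{lem:basic}(3). Since $n(d-1)>2\beta-2$, dominated convergence proves the claim.

The number $P^W_k$ of points of $\eta$ with position in $W$ and $\ell r^{d-1}\ge k$ is a Poisson variable of mean $|W|Ak^{-\theta}$. Moreover $\E|N^W[k]-P^W_k|\le|W|\Delta_k$. This gives items 1 and 2. Item 3 follows from item 2 with $W=W_\rho$ and $k=\lfloor t(A\rho)^{1/\theta}\rfloor+1$.
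\end{proof}

\section{Open questions}\label{sec:open}

The remaining questions concern the degree of a single vertex.

\paragraph{Location of the two values}
The function $k(\rho)$ is defined through $G$, and \eqref{e:logG} does not determine it up to a bounded error. The following would be a first step towards a more explicit formula.

\begin{conj}
In the $\beta$-model, $k^{\frac2{d-1}}G(k+1)/G(k)$ converges to a positive constant.
\end{conj}

Identifying the constant will probably require the limit shape of a cell with many facets. Proposition \ref{prop:bad} excludes only degenerate shapes.

\paragraph{A local power law}
Theorem \ref{thm:prime} describes the tail of the typical degree, but not the individual probabilities.

\begin{conj}
In the $\beta'$-model, $G(k)-G(k+1)\sim\theta Ak^{-\theta-1}$.
\end{conj}

A natural route would be to refine Lemma \ref{lem:LLN} to a local limit theorem for $D_r$.

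\end{document}
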